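\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathsf A}
\newcommand{\R}{\mathsf R}
\newcommand{\Ell}{\mathsf{Ell}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Sym}{Sym}

\title{The Chow ring of the moduli space of K3 surfaces of degree two, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Oprea and Pandharipande proved that the Chow ring of the moduli space of quasi-polarized K3 surfaces of degree two is tautological and equals the even cohomology, and they found its Hilbert function. We give a short proof that uses no computer, no blowup and no previously known Betti numbers. The Hilbert function comes from a free resolution indexed by a $12$-gon. Local duality reduces it to counting symmetric polynomials that satisfy two linear conditions.
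\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and all Chow and (co)homology groups have rational coefficients. Let $\F=\F_2$ be the $19$-dimensional moduli space of quasi-polarized K3 surfaces $(K,L)$ of degree two. Let $\R^*(\F)\subset\A^*(\F)$ be the tautological ring of \cite{MOP}. All we need about $\R^*(\F)$ is that it contains the classes of Noether--Lefschetz cycles. These cycles are the images of the moduli spaces $\F_\Gamma$ of lattice polarized K3 surfaces.

\begin{thm}[{Canning--Oprea--Pandharipande \cite[Theorem 1]{COP}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] $\R^*(\F)=\A^*(\F)$, and this ring is generated by four elements of degrees $1,1,2,3$.
\item[(ii)] $\R^{17}(\F)=\Q$ and $\R^{18}(\F)=\R^{19}(\F)=0$.
\item[(iii)] For $d=0,\dots,17$ the dimensions of $\R^d(\F)$ are
\[1,\,2,\,3,\,5,\,6,\,8,\,10,\,12,\,13,\,14,\,12,\,10,\,8,\,6,\,5,\,3,\,2,\,1.\]
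\item[(iv)] The cycle class map $\R^d(\F)\to H^{2d}(\F)$ is an isomorphism for every $d$.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
Van der Geer and Katsura \cite{GK} showed that $\R^{17}(\F)\ne0$. Petersen \cite{Pe} proved the vanishing in (ii) in cohomology. Canning and Kong \cite{CK} found the Chow ring of the elliptic divisor, using Macaulay2.

The only proof of Theorem \ref{main} known to me is the original one. It computes the Chow ring of Shah's weighted blowup of the space of sextics, and the classes of strict transforms in it. Macaulay2 is then used to find fourteen relations and the Hilbert function of the quotient. Part (iv) also needs the Betti numbers of $\F$. Kirwan and Lee \cite{KL} obtained these from a sequence of four blowups, and an appendix to \cite{COP} corrects their calculation. Ascher and Lee \cite{AL} have recently applied the same methods to plane quartics.

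\subsection*{What is new}
We prove all of Theorem \ref{main} without these results and computations. As in \cite{COP}, we split $\F$ into double planes and elliptic surfaces, and we excise the bad sextics using incidence varieties. Three arguments replace the rest.
\begin{itemize}
\item The Hilbert function for double planes is read off from one free resolution (\S\ref{sec:hilb}).
\item Part (iv) is proved directly, by showing that the locus of bad sextics has only algebraic homology in the relevant degrees (\S\ref{sec:coh}).
\item The two parts of $\F$ are glued using the positivity of one intersection number (\S\ref{sec:end}).
\end{itemize}
The proof also gives four explicit Noether--Lefschetz cycles as generators. It does not produce the list of relations in \cite{COP}, which is not part of the theorem.

\subsection*{Standard facts used}
As in \cite{COP}, $\F$ is the separated moduli space: we contract the $(-2)$-curves orthogonal to $L$. The Chow ring and cohomology of a smooth separated Deligne--Mumford stack depend only on its coarse space \cite{Vi}. For a quotient stack they are the equivariant ones \cite{EG}. We use four facts about K3 surfaces.
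\begin{enumerate}
\item[(F1)] \cite{Ma,Sh} We have $\F=\U\sqcup\Ell$. Here $\Ell$ is the Noether--Lefschetz divisor of elliptic surfaces on which $L$ is a section plus two fibres. The open set $\U$ has the same coarse space as $[V^\circ/\mathrm{GL}_3]$, where $V^\circ\subset V=\Sym^6\C^3$ is the set of sextics with at worst ADE singularities. These are the reduced sextics with no quadruple point and no consecutive triple point.
\item[(F2)] \cite{Mi,Sh} Let $W=\Sym^8\C^2\oplus\Sym^{12}\C^2$, with $\C^*$ acting with weights $4$ and $6$. Let $W^\circ$ consist of the pairs $(f_8,f_{12})$ that satisfy $4f_8^3+27f_{12}^2\neq0$ and do not vanish to orders at least $(4,6)$ at any point. Weierstrass equations give a proper map $r:\E=[W^\circ/(\mathrm{SL}_2\times\C^*)]\to\F$ which is a bijection onto $\Ell$.
\item[(F3)] \cite{BB} The coarse space of $\F$ has a projective compactification with one-dimensional boundary.
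\item[(F4)] \cite{Ni,Do} The image of $\F_\Gamma$ in $\F$ is closed of dimension $20-\operatorname{rank}\Gamma$. It is irreducible if $\operatorname{rank}\Gamma\le4$.
\end{enumerate}

\section{Twelve subspaces of sextics}\label{sec:setup}

Let $G=\mathrm{GL}_3$. Its diagonal torus $T$ acts on the variables $x,y,z$ with characters $a,b,c$. Let $B$ be the stabilizer of the flag $p_0=(1:0:0)\in\ell_0=\{z=0\}$. Put
\[S=\Q[a,b,c],\qquad \Lambda=S^{S_3}=\Q[\sigma_1,\sigma_2,\sigma_3]=\A_G^*(V),\qquad \Delta=(a-b)(a-c)(b-c),\]
where the $\sigma_i$ are the elementary symmetric polynomials. A superscript $-$ denotes anti-invariants, so $S^-=\Delta\Lambda$.

By a \emph{weight} we mean the character $w=ia+jb+kc$ of a sextic monomial $x^iy^jz^k$ \emph{other than} $x^2y^2z^2$. The $27$ weights are pairwise non-proportional. We picture them as lattice points of a triangle with centre $(2,2,2)$. Let $\Pi\subset\mathbb R^3$ be the plane of vectors with coordinate sum zero. For $0\ne\mu\in\Pi$, the condition $w(\mu)\geq0$ defines a half-plane whose boundary passes through the centre.

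The permutations of the vectors $\lambda_1,\lambda_2,\lambda_3$ in the table below are twelve vectors in $\Pi$, which we also view as one-parameter subgroups of $T$. Number them $\lambda_n$, $n\in\mathbb Z/12$, in cyclic order. Then $\lambda_{n+6}=-\lambda_n$, and the even indices belong to the permutations of $\lambda_2$. Let $V_n\subset V$ be spanned by $x^2y^2z^2$ and the monomials with $w(\lambda_n)\ge0$.
\[
\begin{array}{c|c|c|l|c}
n&\lambda_n&\text{monomials}&\text{meaning of }f\in V_n&\dim V_n\\ \hline
1&(-2,1,1)&i\le2&p_0\text{ is a quadruple point}&18\\
2&(-1,0,1)&i\le k&f(1,y,z)\in(z,y^2)^3&16\\
3&(-1,-1,2)&k\ge2&\ell_0\text{ is a double line}&15
\end{array}
\]
Here ``quadruple'' and ``double'' allow higher multiplicity. A triple point is consecutive exactly when the second condition holds in suitable linear coordinates. The three subspaces are $B$-stable. We record that
\begin{equation}\label{mono}
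V_2/(V_2\cap V_1)=\langle x^3z^3\rangle,\qquad V_2/(V_2\cap V_3)=\langle y^6,\,y^5z,\,xy^4z\rangle.
\end{equation}

Put $Z_n=GV_n$ and $Z=Z_1\cup Z_2\cup Z_3$. Then $Z_1,Z_2,Z_3$ are the images, under proper maps, of
\[X_1=\{(f,p):\operatorname{mult}_pf\ge4\},\qquad X_2=G\times_BV_2,\qquad X_3=\{(f,\ell):\ell^2\mid f\}.\]
These are vector bundles over $\PP^2$, $G/B$ and the dual plane. In particular $Z$ has codimension at least $8$.

By (F1), $V\sm Z=V^\circ\sqcup N$, where $N$ is the set of non-reduced sextics outside $Z$. It consists of
\begin{itemize}
\item the sextics $g^2$ with $g$ a smooth cubic (codimension $18$), and
\item the sextics $q^2q'$ with $q$ a smooth conic meeting the conic $q'$ in exactly four points (codimension $17$).
\end{itemize}
Indeed, a singular point of $g$ is a quadruple point of $g^2$. If $q=xz-y^2$ and $q'|_q$ has a multiple zero at $p_0$, then $q^2q'\in V_2$. Conversely, the listed sextics have no double line, no quadruple point, and no triple point whose tangent cone is a cube.

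Finally, let $e_n$ be the product of the weights with $w(\lambda_n)<0$, and let $I=(e_1,\dots,e_{12})\subset S$. The following argument goes back to \cite{ES}.

\begin{lem}\label{anti}
$\A^d_G(V\sm Z)\cong(S/I)^-_{d+3}$.
\end{lem}

\begin{proof}
By excision, $\A_G^*(V\sm Z)$ is the quotient of $\Lambda$ by the images of $\A_G^*(G\times_BV_n)=S$ for $n=1,2,3$. The subbundle $G\times_BV_n\subset V\times G/B$ has class $e_n$. Pushforward along $G/B$ is $\psi\mapsto\pm\Delta^{-1}\sum_{s\in S_3}\operatorname{sgn}(s)\,s\psi$. So the ideal of relations is $\Delta^{-1}I^-$. Now multiply by $\Delta$.
\end{proof}

\section{The Hilbert function for double planes}\label{sec:hilb}

\begin{prop}\label{hilb}
We have $\A^*(\U)=\A_G^*(V\sm Z)$. This ring vanishes in degrees $d\geq17$. In degrees $0,\dots,16$ it has dimensions
\[1,\,1,\,2,\,3,\,4,\,5,\,7,\,8,\,9,\,9,\,8,\,6,\,5,\,3,\,3,\,1,\,1.\]
\end{prop}

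We trade $I$ for a second ideal that is easier to handle. Let $e$ be the product of all $27$ weights, and put
\[u_n=e/e_n,\qquad v_n=\gcd(u_n,u_{n+1}),\qquad J=(v_1,\dots,v_{12}).\]
Thus $v_n$ is the product of the weights that are nonnegative on the cone spanned by $\lambda_n$ and $\lambda_{n+1}$. By the table and \eqref{mono}, the $u_n$ have degrees $17$, $15$ and $14$. The $v_n$ form two free $S_3$-orbits, of degrees $14$ and $12$.

\begin{lem}\label{zeros}
The ideal $I$ has no zeros in $\operatorname{Proj}S$. The zeros of $J$ are the permutations of the points $[\lambda_1]$ and $[\lambda_2]$. With $\rho=2\sigma_1$ and $\delta=b-c$, we have
\[J=(\rho^2+2\delta^2,\ \rho\delta)\ \text{ near }[\lambda_1],\qquad J=(a+c,\ b^2)\ \text{ near }[\lambda_2].\]
\end{lem}

\begin{proof}
We claim that for each $0\neq\mu\in\Pi$ there is an $n$ such that $w(\lambda_n)<0$ implies $w(\mu)<0$. This is clear if $\mu$ is a positive multiple of some $\lambda_n$. Otherwise we may assume by symmetry that $\mu$ lies strictly between $\lambda_n$ and $\lambda_{n+1}$, with $n=1$ or $2$. For these $n$, the inequality $w(\lambda_n)<0$ implies $w(\lambda_{n+1})\le0$, because $i\ge3$ implies $k\le i$, and $k<i$ implies $k\le2$. The claim follows.

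Let $0\ne P\in\C^3$. The weights vanishing at $P$ are collinear in the triangle, so they lie in some closed half-plane $w(\mu)\ge0$. By the claim, some $e_n(P)$ is nonzero.

If these weights lie in an open half-plane $w(\mu)<0$, choose $n$ with $\mu$ in the cone spanned by $\lambda_n$ and $\lambda_{n+1}$. Then $v_n(P)\ne0$. So $P$ can be a zero of $J$ only if the weights vanishing at $P$ lie on a line through the centre, and on both sides of the centre. The primitive direction of such a line has entries of absolute value at most $2$. Up to permutation, the line is therefore $i=2$ or $i=k$, and $[P]$ is $[\lambda_1]$ or $[\lambda_2]$.

For these $P$, the centre divides the weights vanishing at $P$ into two groups. Each of the twelve cones lies on one side of the line $\mathbb RP\subset\Pi$. So each $v_n$ contains all of one group and none of the other, and both cases occur. Hence $J$ is locally generated by the products over the two groups. At $[\lambda_1]$ these are $(\rho+\delta)(\rho+2\delta)$ and $(\rho-\delta)(\rho-2\delta)$. At $[\lambda_2]$ they are $3a+3c$ and $6b(a+4b+c)$.
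\end{proof}

Let $J^{\rm sat}$ be the saturation of $J$ with respect to $(a,b,c)$.

\begin{lem}\label{dual}
As a representation of $S_3$, the space $(S/I)_m$ is dual to $(J^{\rm sat}/J)_{24-m}$.
\end{lem}

\begin{proof}
Consider the following complex of free modules, each written as a sum of principal ideals:
\begin{equation}\label{res}
0\longrightarrow(e)\longrightarrow\bigoplus_n(u_n)\longrightarrow\bigoplus_n(v_n)\longrightarrow S .
\end{equation}
The maps are $g\mapsto(g,\dots,g)$, then $(g_n)\mapsto(g_n-g_{n+1})$, then the sum. This is a cellular complex on a $12$-gon, in the style of \cite{BS}. The maps have ranks $1,11,1$. By the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{Ei}, the complex is exact if the ideals of minors of these sizes have codimensions at least $3,2,1$.

The first ideal is $I$ and the last is $J$. For the middle one, note that each weight is nonnegative on a proper nonempty arc of the cycle of vectors $\lambda_n$. An arc has one more vertex than it has edges, so $\prod u_n=e\prod v_n$. The minor omitting the summands $(u_n)$ and $(v_{n'})$ is therefore
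\[\pm\prod_{l\ne n}u_l\Big/\prod_{l\ne n'}v_l=\pm e_nv_{n'}.\]
So the middle ideal is $IJ$. By Lemma \ref{zeros} the three codimensions are $3,2,2$, and \eqref{res} resolves $S/J$.

Transpositions reverse the cyclic order, so \eqref{res} becomes $S_3$-equivariant when its two left terms are twisted by the sign character. The canonical module $\omega=S\,da\wedge db\wedge dc$ is $S(-3)$ twisted by the sign character. The two twists cancel, and we get an equivariant isomorphism $\operatorname{Ext}^3_S(S/J,\omega)\cong(S/I)(24)$. Finally, graded local duality \cite[Theorem 3.6.19]{BH} says that $\operatorname{Ext}^3_S(S/J,\omega)$ is the graded dual of $H^0_{(a,b,c)}(S/J)=J^{\rm sat}/J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hilb}]
For $d\le7$ we have $\A_G^d(V\sm Z)=\Lambda_d$, which gives the first eight numbers. Let $d\geq8$. By Lemmas \ref{anti} and \ref{dual},
\[\dim\A_G^d(V\sm Z)=\dim\{g\in\Lambda_{18-d}:\Delta g\in J^{\rm sat}\}-\dim J^-_{21-d}.\]
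In particular this is zero for $d>18$.

Near $[\lambda_1]$, the polynomial $\Delta$ is $\delta$ times a unit, and $(J:\delta)=(\rho,\delta^2)$. A symmetric $g$ is a polynomial in $a,\rho,\delta^2$. Near $[\lambda_2]$, the polynomial $\Delta$ is a unit. So for $g\in\Lambda_m$, we have $\Delta g\in J^{\rm sat}$ if and only if
\[g(-2,1,1)=0\qquad\text{and}\qquad g(a,b,-a)\equiv0\pmod{b^2}.\]
Write $g$ in the generators $\sigma_1,\sigma_2,\tau$ of $\Lambda$, where $\tau=(a+b)(b+c)(c+a)$. The two substitutions send these generators to $(0,-3,2)$ and to $(b,-a^2,0)$. The second condition thus says that a single coefficient vanishes, that of $\sigma_2^{m/2}$ or of $\sigma_1\sigma_2^{(m-1)/2}$. The first condition is independent of it exactly when some monomial $\sigma_2^i\tau^j$ with $j>0$ has degree $m$, that is, when $m\notin\{0,1,2,4\}$.

By \eqref{res}, the $v_n$ have no syzygies in degrees below $14$. So $J_m\cong\Q[S_3]\otimes S_{m-12}$ for $m\le13$. Hence $\dim J_m^-$ is $0$ for $m<12$, is $1$ for $m=12$, and is $3$ for $m=13$. We obtain
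\[
\begin{array}{l|ccccccccccc}
d&8&9&10&11&12&13&14&15&16&17&18\\ \hline
\dim\Lambda_{18-d}&14&12&10&8&7&5&4&3&2&1&1\\
\text{independent conditions}&2&2&2&2&2&2&1&2&1&1&1\\
\dim J^-_{21-d}&3&1&0&0&0&0&0&0&0&0&0\\ \hline
\dim \A_G^d(V\sm Z)&9&9&8&6&5&3&3&1&1&0&0
\end{array}
\]
Since $N$ has codimension $17$, removing it does not change the Chow ring.
\end{proof}

\section{The even cohomology for double planes}\label{sec:coh}

\begin{prop}\label{cycU}
The cycle class map $\A^d(\U)\to H^{2d}(\U)$ is bijective for $d\le18$.
\end{prop}

We index equivariant Borel--Moore homology \cite{EG} by real codimension in $V=\C^{28}$, and write $h^j(X)=H^{BM,G}_{56-j}(X)$. These groups are covariant for proper maps, and a proper map with contractible fibres induces isomorphisms. They vanish for $j<56-\dim_{\mathbb R}X$. If $X$ is smooth of complex dimension $28-m$, then $h^j(X)=H_G^{j-2m}(X)$. A closed invariant subset $D\subset X$ gives a long exact sequence
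\[h^j(D)\to h^j(X)\to h^j(X\sm D)\to h^{j+1}(D)\to h^{j+1}(X).\]

We need two small lemmas. The first is the simplest case of a construction in \cite{GM}.

\begin{lem}\label{double}
Let $\pi:X\to Y$ be a proper surjective equivariant morphism whose fibres have at most two points. Let $X'\subset X\times_YX$ be the complement of the diagonal, with the involution exchanging the factors. There is an exact sequence
\[h^j(X)\to h^j(Y)\to h^{j+1}(X')^-\to h^{j+1}(X).\]
Over an open subset of $Y$ where $X'$ is closed in $X\times_YX$, the last map is $2\,\mathrm{pr}_{1*}$.
\end{lem}

\begin{proof}
Let $\pi':X\times_YX\to Y$ be the projection. The sequence $0\to\Q_Y\to\pi_*\Q\to(\pi'_*\Q)^-\to0$, with surjection $\mathrm{pr}_1^*-\mathrm{pr}_2^*$, is exact on stalks. Apply it to the finite-dimensional Borel constructions, take compactly supported cohomology, and dualize. The diagonal contributes no anti-invariants.
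\end{proof}

For $n=1,2,3$, regard $V_n$ as the fibre of $X_n$ over the base point. Let $V_n^0\subset V_n$ be the subspace fixed by $\lambda_n$. Let $D_n$ be the closure of $GV_n^0$ in $X_n$.

\begin{lem}\label{euler}
A general $f\in V_n^0$ is a smooth point of $D_n$. The Euler class of the normal space to $D_n\subset X_n$ at $f$ is nonzero in the $\lambda_n$-equivariant cohomology of the point $f$.
\end{lem}

\begin{proof}
The smooth locus of $D_n$ is open, dense and $G$-stable, so it meets $V_n^0$. The normal space is a quotient of $V_n/V_n^0$, on which $\lambda_n$ has no nonzero fixed vector.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycU}]
The main point is that
\begin{equation}\label{onto}
h^j(X_1)\oplus h^j(X_2)\oplus h^j(X_3)\longrightarrow h^j(Z)\quad\text{is surjective for }j\le37.
\end{equation}
Put $Y=Z_1\cup Z_3$. By the exact sequence of $Y\subset Z$, statement \eqref{onto} follows from Steps 1 and 2.

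\medskip\noindent
\emph{Step 1: $h^j(X_1)\oplus h^j(X_3)\to h^j(Y)$ is surjective for $j\le37$.}

Let $X_{13}=G\times_B(V_1\cap V_3)$. It has dimension $15$, and it parametrizes sextics with a chosen quadruple point on a chosen double line. Following the idea of conical resolutions \cite{Va}, let
\[M=X_1\ \sqcup\ \bigl(X_{13}\times(0,1)\bigr)\ \sqcup\ X_3\]
be the double mapping cylinder of $X_1\leftarrow X_{13}\to X_3$. It maps properly onto $Y$. There is an exact sequence
\[h^j(X_1\sqcup X_3)\to h^j(M)\to h^{j+1}(X_{13})\to h^{j+1}(X_1\sqcup X_3),\]
whose last map consists of the two pushforwards, up to sign.

Suppose $0\ne\varphi\in S_m=h^{2m+26}(X_{13})$ is killed by both pushforwards. Its image in $H_G^*(V\times G/B)=S$ is $\psi=\varphi\cdot\operatorname{lcm}(e_1,e_3)$, of degree $m+16$. The divided differences of $\psi$ in $(b,c)$ and in $(a,b)$ vanish, so $\psi$ is symmetric. Every weight has a permutation dividing $e_1$, so $e$ divides $\psi$. Thus $m\ge11$ and $2m+26\geq48$. Hence $h^j(X_1\sqcup X_3)\to h^j(M)$ is surjective for $j\le37$, and it remains to compare $M$ with $Y$.

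Let $D\subset Y$ be the set of sextics $\ell^2g$, where $g$ is a product of four concurrent lines or zero. It is closed and irreducible of dimension $9$. Let $f\in Y\sm D$. Then every quadruple point of $f$ lies on every double line of $f$. So the fibre of $M$ over $f$ is the join of the set of quadruple points with the set of double lines. Two quadruple points span a double line, and two double lines meet in a quadruple point. Hence one of the two sets is a single point, and the fibre is a cone. Writing $M_D$ for the preimage of $D$, we get
\[h^j(M\sm M_D)\cong h^j(Y\sm D).\]

A general $f\in D$ has one quadruple point and one double line, and they are not incident. These account for the subvarieties $D_1$ and $D_3$ of $M_D$. The rest of $M_D$ lies over a subvariety of $D$ of dimension at most $8$, and we claim it has real dimension at most $17$. Indeed, the fibre over $f$ is a finite graph unless $f=\ell^4\ell'\ell''$ or $f=0$. The sextics $\ell^4\ell'\ell''$ form a variety of dimension $7$ and have fibres of real dimension at most $3$. The fibre over $0$ has real dimension $7$.

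It follows that $h^j(M_D)=0$ for $j\le37$, and that $h^{38}(M_D)$ is spanned by $[D_1]$ and $[D_3]$. These two classes are independent in $h^{38}(M)$. To see this, restrict to the complement in $X_1$ of the image of $X_{13}$, which is open in $M$. There $[D_3]$ vanishes, while $[D_1]$ does not, by Lemma \ref{euler} and the self-intersection formula. The same holds with $1$ and $3$ exchanged.

So for $j\le37$ the composite $h^j(M)\to h^j(Y)\to h^j(Y\sm D)$ is surjective. Its second map is injective because $h^j(D)=0$. Therefore its first map is surjective.

\medskip\noindent
\emph{Step 2: $h^j(X_2)\to h^j(Z\sm Y)$ is surjective for $j\le37$.}

Let $\Omega=V_2\sm(V_1\cup V_3)$. Suppose that $f\in\Omega$ also lies in $gV_m$, with $g\in G$ and $m\in\{1,2,3\}$. By the Bruhat decomposition, after acting by $B$ we may assume that $gV_m=V_n$ for some $n\equiv m\pmod2$. If $n\ne2,8$, then $\lambda_1$ or $\lambda_3$ lies in the cone spanned by $\lambda_2$ and $\lambda_n$. This would give $f\in V_1\cup V_3$. Hence $n=2$ or $8$, which has two consequences.

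First, $\Omega$ does not meet $Y$, so the preimage of $Z\sm Y$ in $X_2$ is $G\times_B\Omega$. By \eqref{mono}, $\Omega=\C^*\times(\C^3\sm0)\times\C^{12}$. The Euler class of this $\C^3$ is nonzero in the domain $H_T^*(\C^*)=S/(a+c)$. By the Gysin sequence, $h^*(X_2)\to h^*(G\times_B\Omega)$ is surjective.

Second, two distinct flags over one point $f\in Z\sm Y$ can be moved to the standard flag and its image under $x\leftrightarrow z$. Then $f\in\Omega\cap V_8=\Omega\cap V_2^0$. Up to a scalar, this means
\[f=(xz-\alpha_1y^2)(xz-\alpha_2y^2)(xz-\alpha_3y^2),\qquad\text{with at most one }\alpha_i=0.\]
Unless the $\alpha_i$ are all equal, the only triple points of $f$ are $(1:0:0)$ and $(0:0:1)$. Each of them determines its flag through the tangent cone.

The cubes of smooth conics form a set of dimension $6$, whose preimage in $X_2$ has dimension $7$. Removing these sets changes no $h^j$ with $j\le40$. Let $X$ be what remains of $G\times_B\Omega$. Then Lemma \ref{double} applies to $X$, with $X'=G\times_T\Omega'$. Here $\Omega'$ is the complement of a closed set of codimension $2$ in
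\[\{f\in V_2^0:\text{the coefficient of }x^3z^3\text{ is nonzero}\}=\C^*\times\C^3.\]
So $h^{36+i}(X')=H^i_T(\Omega')$, and for $i\le2$ this agrees with $H_T^i(\C^*)$. The involution exchanges $a$ and $c$. Therefore $h^j(X')^-=0$ for $j\le37$, and $h^{38}(X')^-$ is spanned by $a-c$.

It remains to see that $a-c$ has nonzero image in $h^{38}(X)$. The map $X'\to X$ is injective, with image dense in $D_2$. Restrict over an invariant open subset of $Z$, meeting the image of $X'$, over which this map is a closed embedding. By the self-intersection formula, the image of $a-c$ pulls back on $X'$ to $2(a-c)$ times the Euler class of the normal bundle. This is nonzero by Lemma \ref{euler}, since $(a-c)(\lambda_2)\ne0$.

\medskip\noindent
\emph{Step 3: conclusion.}

The equivariant cohomology of each $X_n$ equals its equivariant Chow ring. By \eqref{onto}, $h^j(Z)=0$ for odd $j\le37$. Also, for $d\le18$ the image of $h^{2d}(Z)$ in $H_G^{2d}(V)=\Lambda_d$ is the kernel of $\Lambda_d\to\A^d_G(V\sm Z)$. Hence $\A_G^d(V\sm Z)\cong H_G^{2d}(V\sm Z)$ for $d\le18$.

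Finally we remove $N$. The moduli space of smooth cubics is the affine $j$-line. The moduli stack of the sextics $q^2q'$ in $N$ is, via $q'\mapsto q'|_q$, an affine line bundle over a stack of binary quartics with distinct roots. The coarse space of the latter is again the $j$-line. So both families have the rational cohomology of a point, and $h^j(N)=0$ for odd $j$. Thus $H_G^{2d}(V\sm Z)\to H^{2d}(\U)$ is surjective. It is injective for $d\le16$ by codimension, and its source is zero for $d=17,18$ by Proposition \ref{hilb}.
\end{proof}

\section{The elliptic divisor}

The description of the Chow ring in the next statement is due to Canning and Kong \cite{CK}. We include a short proof.

\begin{prop}\label{ell}
The ring $\A^*(\E)$ is a complete intersection with Hilbert series
\[\frac{(1-t^9)(1-t^{10})}{(1-t)(1-t^2)}.\]
In particular it is Gorenstein with socle in degree $16$. The cycle class map $\A^d(\E)\to H^{2d}(\E)$ is surjective for $d\le17$.
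\end{prop}

\begin{proof}
The equivariant Chow ring and cohomology ring of $W$ are both $\Q[\theta,\xi^2]$. Here $\theta$ is the standard character of $\C^*$, and $\pm\xi$ are the Chern roots for $\mathrm{SL}_2$. Let $X\subset W\times\PP^1$ be the subbundle of pairs vanishing to orders at least $(4,6)$ at the given point. Let $Z_W$ be its image in $W$. The class of $X$ is
\[\varepsilon(\theta,\xi)=\prod_{m=1}^4(4\theta+2m\xi)\prod_{m=1}^6(6\theta+2m\xi)=\varepsilon_{10}+\xi\varepsilon_9,\qquad\varepsilon_9,\varepsilon_{10}\in\Q[\theta,\xi^2].\]
As in Lemma \ref{anti}, the equivariant Chow ring of $W\sm Z_W$ is $\Q[\theta,\xi^2]/(\varepsilon_9,\varepsilon_{10})$. The two relations are coprime because $\varepsilon(\theta,\xi)$ and $\varepsilon(\theta,-\xi)$ are coprime. So this ring is a complete intersection with the stated Hilbert series.

The complement $N_W$ of $W^\circ$ in $W\sm Z_W$ consists of the pairs $(-3g^2,2g^3)$, with $g$ a binary quartic with distinct roots. It has codimension $17$, so removing it does not change the Chow ring.

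Now index $h^j$ by real codimension in $W=\C^{22}$. The origin and its preimage in $X$ do not affect $h^j$ for $j\le40$. Away from them, the fibres of $X\to Z_W$ have at most two points, so Lemma \ref{double} applies. The variety $X'$ parametrizes two distinct points $\ell_1=0$ and $\ell_2=0$ together with a nonzero pair $(\alpha\ell_1^4\ell_2^4,\beta\ell_1^6\ell_2^6)$. It is irreducible of dimension $4$, and its fundamental class is invariant under the involution. So $h^j(X')^-=0$ for $j\le36$, and hence $h^j(Z_W)=0$ for odd $j\le35$. Also $h^j(N_W)=0$ for odd $j$, since the quotient of $N_W$ is the $j$-line. Therefore $\Q[\theta,\xi^2]_d\to H^{2d}(\E)$ is surjective for $d\le17$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}

The compact subvariety in the next proof comes from \cite{GK}. The Gorenstein property of $\A^*(\E)$ is used in a similar way in \cite[\S7]{COP}.

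\begin{lem}\label{glue}
The map $r^*:\A^*(\F)\to\A^*(\E)$ is surjective. The composite $\A^{d-1}(\E)\xrightarrow{r_*}\A^d(\F)\to H^{2d}(\F)$ is injective for all $d$.
\end{lem}

\begin{proof}
Let $\eta$ be a very ample class on the compactification in (F3). Two general hyperplane sections meet in a compact $17$-dimensional subvariety of $\F$. The integral of $\eta^{16}[\Ell]$ over it is a positive multiple of the degree of the closure of $\Ell$. Thus
\begin{equation}\label{pos}
r_*(r^*\eta^{16})\ne0\quad\text{in }H^{34}(\F).
\end{equation}
In particular $r^*\eta$ is a nonzero multiple of $\theta$. On an elliptic surface, the section is the fixed part of $|L|$. So the vector bundle on $\F$ with fibres $\operatorname{End}H^0(K,L)$ pulls back to $\operatorname{End}\Sym^2\C^2$, which has $\operatorname{ch}_2=24\xi^2$. Hence $r^*$ is surjective.

By the projection formula, the kernel of the composite is then an ideal of $\A^*(\E)$. Every nonzero ideal of an Artinian Gorenstein ring contains the socle. By \eqref{pos} this ideal does not, so it is zero.
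\end{proof}

\noindent\emph{Parts (ii) and (iii), for $\A^*(\F)$.}
By Lemma \ref{glue}, the excision sequence
\begin{equation}\label{ses}
0\to\A^{d-1}(\E)\to\A^d(\F)\to\A^d(\U)\to0
\end{equation}
is exact. Propositions \ref{hilb} and \ref{ell} give $\A^d(\F)=0$ for $d\ge18$. For $d=0,\dots,17$ they give the dimensions
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{l|cccccccccccccccccc}
\A^{d-1}(\E)&0&1&1&2&2&3&3&4&4&5&4&4&3&3&2&2&1&1\\
\A^d(\U)&1&1&2&3&4&5&7&8&9&9&8&6&5&3&3&1&1&0\\ \hline
\A^d(\F)&1&2&3&5&6&8&10&12&13&14&12&10&8&6&5&3&2&1
\end{array}
\]

\medskip\noindent\emph{Part (iv), for $\A^*(\F)$.}
Let $d\le18$. The cycle class maps send \eqref{ses} to the sequence
\[H^{2d-2}(\E)\to H^{2d}(\F)\to H^{2d}(\U),\]
which is exact in the middle. The left cycle class map is surjective by Proposition \ref{ell}, and the right one is bijective by Proposition \ref{cycU}. So the middle one is surjective, and its kernel lies in $r_*\A^{d-1}(\E)$. By Lemma \ref{glue} the kernel is zero. For $d\ge19$ both $\A^d(\F)$ and $H^{2d}(\F)$ vanish, the latter because $\F$ is connected and not compact.

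\medskip\noindent\emph{Part (i).}
Since $r^*$ is surjective, the kernel of $\A^*(\F)\to\A^*(\U)$ is the ideal generated by $[\Ell]$. So $\A^*(\F)$ is generated by $[\Ell]$ and any lifts of generators of $\A^*(\U)$, which is a quotient of $\Q[\sigma_1,\sigma_2,\sigma_3]$. We show that one can take the closures $\Sigma_m\subset\F$ of the loci of sextics with an $A_m$ singularity, for $m=1,2,3$.

Consider three linear subspaces of $V$. The first is given by the vanishing of the coefficients of $x^6,x^5y,x^5z$. For the second, the coefficients of $x^4y^2$ and $x^4yz$ also vanish. For the third, that of $x^3y^3$ vanishes as well. A general member of the $m$-th subspace has an $A_m$ singularity at $p_0$ and is smooth elsewhere, and the $G$-translates of these sextics sweep out a dense subset of $\Sigma_m$. The classes of the three subspaces are
\[\nu=6a(5a+b)(5a+c)=6a(21a^2+4\sigma_1a+\sigma_2),\qquad\nu'=(4a+2b)(4a+b+c)\nu,\qquad\nu''=(3a+3b)\nu'.\]
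We push $\nu$ forward from $\PP^2$, and $\nu',\nu''$ from $G/B$, ignoring signs. Pushforward along $G/B\to\PP^2$ is the divided difference in $(b,c)$. Modulo $\sigma_1$, it sends $\nu'$ to $6a\nu$ and $\nu''$ to $36a^2\nu$. Pushforward from $\PP^2$ sends $a^{i+2}$ to the complete symmetric polynomial of degree $i$, which modulo $\sigma_1$ is $-\sigma_2$ for $i=2$ and $\sigma_3$ for $i=3$. The three resulting classes are
\[150\,\sigma_1,\qquad-720\,\sigma_2\pmod{\sigma_1},\qquad4536\,\sigma_3\pmod{\sigma_1}.\]
They generate $\Lambda$. So each $\Sigma_m$ is irreducible of codimension $m$, and $[\Ell],[\Sigma_1],[\Sigma_2],[\Sigma_3]$ generate $\A^*(\F)$.

Let $\Gamma$ be the Picard lattice of the smooth K3 surface at a very general point of $\Sigma_m$. It contains $L$ and the $m$ exceptional curves, so it has rank at least $m+1$. The image of $\F_\Gamma$ contains $\Sigma_m$. By (F4), the rank is exactly $m+1$ and this image equals $\Sigma_m$. So all four generators are Noether--Lefschetz cycles, and $\A^*(\F)=\R^*(\F)$. This proves (i), and with it (ii)--(iv) as stated. \qed

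\end{document}
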